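\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chr}{char}
\def\mf{\mathfrak}
\def\C{\mathbb{C}}

\title{Chains of Centralizers in $GL(n,K)$ and $PGL(n,K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \textit{centralizer dimension} of a group is the greatest length of a chain of centralizers in it, or equivalently of a chain of dual pairs. Counting dimensions bounds this invariant by $n^2-1$ for a linear group of degree $n$. We show that the sharp bound is $2n-2$, over every field. We then compute the centralizer dimension of $PGL(n,\C)$, whose centralizers can be disconnected: it is $2n-2$ for odd $n$ and $2n$ for even $n$. We also show that a complex simple Lie algebra with dual Coxeter number $h^{\vee}$ has centralizer dimension $2h^{\vee}-2$, and that the centralizer dimension of a simple algebraic group grows linearly with its rank.
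\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

Let $K$ be a field and let $n \geq 2$. Our aim is to find the greatest length of a chain of centralizers in $GL(n,K)$ and in its quotients by scalars.

\begin{defn}[{cf.~\cite{MS,DKR}}]
Let $R$ be a group, an associative algebra, or a Lie algebra. A \textbf{centralizer} in $R$ is a set of the form $Z_R(S)$, consisting of the elements of $R$ that commute with all elements of a subset $S \subseteq R$. The \textbf{centralizer dimension} $\cdim R$ is the supremum of the lengths $\ell$ of chains
$$C_0 \supsetneq C_1 \supsetneq \cdots \supsetneq C_{\ell}$$
of centralizers in $R$.
\end{defn}

Our first result covers all linear groups. Here $M(n,K)$ is the matrix algebra, and $O(n,K)$ is the orthogonal group of the form $x_1^2+\cdots+x_n^2$.

\begin{thm} \label{thm:GL}
Every subalgebra of $M(n,K)$ and every subgroup of $GL(n,K)$ has centralizer dimension at most $2n-2$. Equality holds for $M(n,K)$, $GL(n,K)$, and $SL(n,K)$. If $\chr K \neq 2$, it also holds for $O(n,K)$ and, when $n$ is even, for $Sp(n,K)$.
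\end{thm}

For projective groups, the answer depends on parity. Given a subgroup $\Lambda \subseteq K^{\times}$, viewed as a group of scalar matrices, say that $(n,\Lambda)$ is \textit{even} if $n$ is even and $\Lambda$ has an element of order two.

\begin{thm} \label{thm:PGL}
Let $\Lambda$ be a subgroup of $K^{\times}$.
\begin{enumerate}[label=(\roman*)]
\item If $(n,\Lambda)$ is not even, then $\cdim (GL(n,K)/\Lambda) = 2n-2$.
\item If $(n,\Lambda)$ is even, then $\cdim (GL(n,K)/\Lambda) \leq 2n$, with equality whenever $K \neq \mathbb{F}_3$.
\end{enumerate}
In particular, $\cdim PGL(n,\C) = 4\lfloor n/2 \rfloor$.
\end{thm}

For Lie algebras there is a single formula in all types.

\begin{thm} \label{thm:Lie}
If $\mf{g}$ is a complex simple Lie algebra with dual Coxeter number $h^{\vee}$, then $\cdim \mf{g} = 2h^{\vee}-2$.
\end{thm}

\subsection{Prior work}

Chain conditions on centralizers have long been used as a substitute for linearity; see, for example, Bryant \cite{Bryant}. The numerical invariant was studied under the name \textit{c-dimension} by Myasnikov and Shumyatsky \cite{MS}, and under the present name by Duncan, Kazachkov, and Remeslennikov \cite{DKR}. Khukhro \cite{Khukhro} bounded the derived length of a periodic locally soluble group in terms of it. Buturlakin and Vasil'ev \cite{BV} used it to bound the number of nonabelian composition factors of a locally finite group.

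Linear groups are the basic examples in this theory. A centralizer in $M(n,K)$ is a subspace containing the scalars, so a linear group of degree $n$ has centralizer dimension at most $n^2-1$. To our knowledge, no general bound of smaller order than $n^2$ was known, and the exact values for $GL(n,K)$ and $PGL(n,K)$ had not been determined.

The problem can also be stated in terms of dual pairs, a notion due to Howe \cite{Howe}. We call $(G,H)$ a \textit{dual pair} in a group $R$ if $G=Z_R(H)$ and $H=Z_R(G)$; we do not require $G$ or $H$ to be reductive. Every centralizer $C$ belongs to the dual pair $(C,Z_R(C))$, and a strictly decreasing chain of first members gives a strictly increasing chain of second members. Thus $\cdim R$ is the height of the poset of dual pairs in $R$. Schmidt \cite{Schmidt} studied the ordering of the reductive dual pairs in the classical isometry groups. Gaetz \cite{Gaetz} classified the reductive dual pairs in $PGL(n,\C)$ and showed that the commutator pairing puts the component groups of the two members in duality. Our proof of Theorem \ref{thm:PGL} needs this duality for arbitrary dual pairs in any characteristic. Proposition \ref{prop:duality} is her argument, carried out in that generality.

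The other tool we use is the classical Kirillov--Kostant form on a coadjoint orbit (see \cite{CM}). We evaluate it at a generic point of a small orbit, which avoids any classification of centralizers.

\subsection{Further motivation}

The centralizer dimension of a subgroup never exceeds that of the ambient group, so it gives an obstruction to embeddings that is independent of the field. By Theorem \ref{thm:PGL}, a group with a chain of centralizers of length $\ell$ has no faithful projective representation of degree less than $\ell/2$ in any characteristic. The dimension count gives only a bound of order $\sqrt{\ell}$, even for linear representations.

Chains also arise when a centralizer is computed one element at a time. Given $S \subseteq M(n,K)$, one selects elements of $S$ for as long as each new one shrinks the centralizer of those already selected. Theorem \ref{thm:GL} shows that this stops after at most $2n-2$ selections. Hence every set of $n \times n$ matrices has a subset of size at most $2n-2$ with the same centralizer.

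\section{Constructing long chains} \label{sec:constructing}

We first replace chains by sequences of elements (Subsection \ref{subsec:ladders}). We then give the examples needed for Theorems \ref{thm:GL} and \ref{thm:PGL} (Subsections \ref{subsec:2n-2} and \ref{subsec:2n}).

\subsection{Ladders} \label{subsec:ladders}

\begin{defn} \label{defn:ladder}
A \textbf{ladder} of length $\ell$ in $R$ is a sequence $(a_1,b_1),\ldots,(a_{\ell},b_{\ell})$ of pairs of elements of $R$ such that
\begin{enumerate}[label=(\arabic*)]
\item $a_i$ commutes with $b_j$ whenever $i<j$, and
\item for every $i$, the elements $a_i$ and $b_i$ do not commute.
\end{enumerate}
\end{defn}

The following reformulation is standard.

\begin{lemma} \label{lem:ladder}
There is a chain of centralizers of length $\ell$ in $R$ if and only if there is a ladder of length $\ell$ in $R$.
\end{lemma}

\begin{proof}
Given a chain with $C_i=Z_R(S_i)$, choose $b_i \in C_{i-1}\setminus C_i$, and choose $a_i \in S_i$ that does not commute with $b_i$. If $i<j$, then $b_j \in C_{j-1} \subseteq C_i$, so $b_j$ commutes with $a_i$. Conversely, given a ladder, put $C_i=Z_R(\{a_1,\ldots,a_i\})$. Then $b_i \in C_{i-1}\setminus C_i$.
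\end{proof}

A ladder in a subgroup or subalgebra is a ladder in the ambient object, and a ladder in $GL(n,K)$ is a ladder in $M(n,K)$. In particular, we may enlarge $K$ when proving upper bounds. Note also that every subsequence of a ladder is a ladder.

\subsection{Chains of length $2n-2$} \label{subsec:2n-2}

Write $E_{ij}$ for the matrix units, and put $u_{ij}=I+E_{ij}$ for $i \neq j$.

\begin{prop} \label{prop:unipotent}
The group $SL(n,K)$ contains a ladder of length $2n-2$ consisting of unipotent matrices. Its image in $GL(n,K)/\Lambda$ is a ladder for every $\Lambda \subseteq K^{\times}$.
\end{prop}

\begin{proof}
Begin with $(u_{1n},u_{n1})$. For $j=2,\ldots,n-1$ in turn, append the two pairs
$$(u_{1j},u_{jn}) \hspace{.5cm} \text{ and } \hspace{.5cm} (u_{jn},u_{1j}),$$
and end with $(u_{n1},u_{1n})$. The two entries of each pair do not commute. The matrix $u_{n1}$ occurs only as $b_1$ and as $a_{2n-2}$, and condition (1) does not involve these. Among the remaining matrices, the only noncommuting pairs are $\{u_{1j},u_{jn}\}$. None of these occurs as $\{a_i,b_k\}$ with $i<k$, so we have a ladder.

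If $aba^{-1}=\lambda b$ with $b$ unipotent and $\lambda$ a scalar, then comparing eigenvalues gives $\lambda=1$. Condition (2) therefore still holds modulo $\Lambda$.
\end{proof}

\begin{prop} \label{prop:O-Sp}
Suppose that $\chr K \neq 2$. Then $O(n,K)$ contains a ladder of length $2n-2$, and so does $Sp(n,K)$ when $n$ is even.
\end{prop}

\begin{proof}
Write $K^n$ as an orthogonal sum $U_1 \oplus \cdots \oplus U_m$ of copies of one nondegenerate space of dimension $d$. Here $d=1$ in the orthogonal case and $d=2$ in the symplectic case. Let $s_i$ act by $-1$ on $U_i$ and trivially on the other summands, and let $w_i$ interchange $U_i$ and $U_{i+1}$. Concatenate the following sequences:
\begin{itemize}
\item $(s_1,w_1),\ldots,(s_{m-1},w_{m-1})$;
\item if $d=2$, a ladder of length two in each of the groups $Sp(U_i)=SL(U_i)$;
\item $(w_1,s_2),\ldots,(w_{m-1},s_m)$.
\end{itemize}
The element $s_i$ commutes with all block diagonal matrices, and it commutes with $w_j$ exactly when $i \notin \{j,j+1\}$. Elements supported on different summands also commute. So the result is a ladder, and its length is $2(m-1)+m(2d-2)=2n-2$.
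\end{proof}

\subsection{Chains of length $2n$} \label{subsec:2n}

\begin{prop} \label{prop:2n}
If $(n,\Lambda)$ is even and $K \neq \mathbb{F}_3$, then $GL(n,K)/\Lambda$ contains a ladder of length $2n$.
\end{prop}

\begin{proof}
Write $n=2m$. We have $\chr K \neq 2$ and $-1 \in \Lambda$, and there is some $\lambda \in K^{\times}$ with $\lambda^2 \neq 1$. Put
$$s=\begin{pmatrix} I_m & 0 \\ 0 & -I_m \end{pmatrix}, \quad t=\begin{pmatrix} I_m & 0 \\ 0 & \lambda I_m \end{pmatrix}, \quad w=\begin{pmatrix} 0 & I_m \\ I_m & 0 \end{pmatrix}, \quad u=u_{1n}.$$
Let $\mathcal{L}$ be the ladder of Proposition \ref{prop:unipotent} in the first diagonal block, followed by the same ladder in the second block. It has length $4m-4$, and it is empty if $m=1$. Its entries are unipotent, so it remains a ladder modulo $\Lambda$. Consider the sequence
\begin{equation} \label{eq:long}
(s,u),\ (t,w),\ \mathcal{L},\ (w,t),\ (u,s).
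\end{equation}
The matrices $s$ and $t$ commute with all block diagonal matrices, and $sw=-ws$. This gives condition (1) modulo $\Lambda$. For condition (2), the matrix $sus^{-1}=I-E_{1n}$ is not a multiple of $u$. Likewise, $wtw^{-1}=\diag(\lambda I_m,I_m)$ is not a multiple of $t$, because $\lambda^2 \neq 1$.
\end{proof}

\section{Preliminaries for the upper bounds} \label{sec:prelims}

In this section and the next, $K$ is algebraically closed and $U=K^n$. We identify $K$ with the scalars in $\End(U)$.

\subsection{A substitute for dimension} \label{subsec:rho}

For $v \in U$ and $f \in U^*$, define a linear map
$$\theta_{v,f} \colon \End(U) \rightarrow U \oplus U^*, \hspace{.5cm} x \mapsto (xv,\, f \circ x).$$
The space $U \oplus U^*$ carries the nondegenerate alternating form
$$\omega\big((v_1,f_1),(v_2,f_2)\big)=f_1(v_2)-f_2(v_1).$$
Writing $[x,y]=xy-yx$, we have
\begin{equation} \label{eq:kirillov}
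\omega\big(\theta_{v,f}(x),\theta_{v,f}(y)\big)=f([x,y]v).
\end{equation}
This is the Kirillov--Kostant form attached to the functional $x \mapsto f(xv)$.

For subspaces $X,Y \subseteq \End(U)$, put
$$\rho(X):=\max_{v,f} \, \dim \theta_{v,f}(X),$$
and let $r(X,Y)$ be the maximum over $(v,f)$ of the rank of the bilinear form \eqref{eq:kirillov} on $X \times Y$. Both numbers are maximal ranks of matrices with polynomial entries in $(v,f)$. Each is therefore attained on a nonempty Zariski open subset of $U \times U^*$, and finitely many such maxima can be attained at once.

\begin{lemma} \label{lem:rho}
Let $X' \subseteq X$ and $Y$ be subspaces of $\End(U)$.
\begin{enumerate}[label=(\alph*)]
\item If $[X,Y]=0$, then $\rho(X)+\rho(Y) \leq 2n$.
\item We have $\rho(K)=1$ and $\rho(\End(U))=2n-1$.
\item If $[X',Y]=0$, then $\rho(X)-\rho(X') \geq r(X,Y)$.
\item If $X'$ is a centralizer in $\End(U)$ and $X' \neq X$, then $\rho(X)>\rho(X')$.
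\end{enumerate}
\end{lemma}

\begin{proof}
Choose $(v,f)$ at which all the maxima involved are attained, and write $\theta=\theta_{v,f}$.

In (a), the subspaces $\theta(X)$ and $\theta(Y)$ are orthogonal for $\omega$, by \eqref{eq:kirillov}.

In (b), the first equality is clear, and (a) then gives $\rho(\End(U)) \leq 2n-1$. On the other hand, $\theta_{e_1,e_1^*}$ records the first column and first row of a matrix, so its image has dimension $2n-1$.

In (c), the form $\omega$ induces a linear map $\theta(X) \rightarrow \theta(Y)^*$ of rank $r(X,Y)$, and its kernel contains $\theta(X')$.

In (d), write $X'=Z_{\End(U)}(S)$ and let $Y$ be the span of $S$. Some $x \in X$ and $y \in Y$ satisfy $[x,y] \neq 0$. Hence $r(X,Y) \geq 1$, and (c) applies.
\end{proof}

\subsection{The commutator pairing} \label{subsec:pairing}

Fix a subgroup $\Lambda \subseteq K^{\times}$. By a \textit{$\Lambda$-pair} we mean the pair $(G,H)$ of preimages in $GL(U)$ of the members of a dual pair in $GL(U)/\Lambda$. Both groups contain $K^{\times}$. To such a pair we attach the algebras
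\begin{equation} \label{eq:A-B}
A:=Z_{\End(U)}(H) \hspace{.5cm} \text{ and } \hspace{.5cm} B:=Z_{\End(U)}(G).
\end{equation}
Their unit groups are $A^{\times}=A \cap GL(U) \subseteq G$ and $B^{\times}=B \cap GL(U) \subseteq H$. For $g \in G$ and $h \in H$, define $\mu(g,h) \in \Lambda$ by
$$gh=\mu(g,h)\,hg.$$
The function $\mu$ is multiplicative in each variable, and taking determinants shows that $\mu(g,h)^n=1$.

\begin{prop}[{cf.~Gaetz \cite[Section 3]{Gaetz}}] \label{prop:duality}
The quotients $\Gamma=G/A^{\times}$ and $\Delta=H/B^{\times}$ are finite abelian groups whose orders are nonzero in $K$. The pairing $\mu$ induces isomorphisms
$$\Gamma \simeq \Hom(\Delta,K^{\times}) \hspace{.5cm} \text{ and } \hspace{.5cm} \Delta \simeq \Hom(\Gamma,K^{\times}).$$
\end{prop}

\begin{proof}
The left and right kernels of $\mu$ are $A^{\times}$ and $B^{\times}$. So $\mu$ induces injective homomorphisms $\Gamma \rightarrow \Hom(\Delta,K^{\times})$ and $\Delta \rightarrow \Hom(\Gamma,K^{\times})$, and both quotients are abelian.

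Every $g \in G$ is a common eigenvector for the conjugation action of $H$ on $\End(U)$, and distinct cosets of $A^{\times}$ give distinct characters of $H$. Coset representatives are thus linearly independent, so $|\Gamma| \leq n^2$. Similarly, $\Delta$ is finite. Now
$$|\Gamma| \leq |\Hom(\Delta,K^{\times})| \leq |\Delta| \leq |\Hom(\Gamma,K^{\times})| \leq |\Gamma|,$$
so both injections are bijective. Finally, if $\chr K=p>0$, then $K^{\times}$ has no element of order $p$, and hence neither does $\Gamma$ or $\Delta$.
\end{proof}

\section{Showing that no chain is longer} \label{sec:upper}

\subsection{Chains in $GL(n,K)$}

\begin{proof}[Proof of Theorem \ref{thm:GL}]
By Lemma \ref{lem:rho}(b) and (d), the function $\rho$ strictly decreases along any chain of centralizers in $\End(U)$ and takes values in $\{1,\ldots,2n-1\}$. Therefore $\cdim \End(U) \leq 2n-2$. By Lemma \ref{lem:ladder}, the same bound holds for subalgebras and for groups of invertible matrices, over any field. The equalities follow from Propositions \ref{prop:unipotent} and \ref{prop:O-Sp}.
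\end{proof}

\subsection{Steps that leave one algebra unchanged}

In a chain of $\Lambda$-pairs, one of the two algebras in \eqref{eq:A-B} can stay the same from one pair to the next. We show that the other algebra then changes, and that its value of $\rho$ usually changes by at least two.

\begin{prop} \label{prop:step}
Let $(G,H)$ and $(G',H')$ be $\Lambda$-pairs with $G \supsetneq G'$. Let $A \supseteq A'$ and $B \subseteq B'$ be their algebras, and suppose that $B=B'$. Then
$$\rho(A)-\rho(A') \geq 1.$$
If equality holds, then
\begin{enumerate}[label=(\roman*)]
\item $H=K^{\times}$ or $A'=K$, and
\item $(n,\Lambda)$ is even.
\end{enumerate}
\end{prop}

\begin{proof}
Since $H \subsetneq H'$ and $B=B'$, the group $H/B^{\times}$ is a proper subgroup of $\Delta'=H'/(B')^{\times}$. By Proposition \ref{prop:duality}, the group $\Delta'$ is finite abelian and its order is nonzero in $K$. It therefore has a nontrivial character that is trivial on $H/B^{\times}$. By the same proposition, this character is $\mu(g,\cdot)$ for some $g \in G'$. Then $g$ commutes with $H$ but not with $H'$. We obtain invertible matrices
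\begin{equation} \label{eq:g-h}
g \in A \hspace{.25cm} \text{ and } \hspace{.25cm} h \in H' \hspace{.5cm} \text{ with } \hspace{.5cm} gh=\zeta hg, \quad \zeta \in \Lambda \setminus \{1\}.
\end{equation}
In particular $A \neq A'$, and Lemma \ref{lem:rho}(d) gives the stated inequality.

Suppose from now on that $\rho(A)-\rho(A')=1$. Let $Y$ be the span of $H'$. Since $[A',Y]=0$, Lemma \ref{lem:rho}(c) gives $r(A,Y) \leq 1$.

Take any $a \in A'$ and $b \in H$. Then $ga \in A$ and $hb \in Y$. The matrix $a$ commutes with $h$ and $b$, and the matrix $b$ commutes with $g$. Hence
$$[ga,hb]=gh\,ab-hg\,ab=(1-\zeta^{-1})\,gh\,ab.$$
This formula also holds with $a$ or $b$ replaced by the identity. Put $f'=f \circ gh$. The matrix of the form \eqref{eq:kirillov}, with rows $g,ga$ and columns $h,hb$, is then
$$(1-\zeta^{-1})\begin{pmatrix} f'(v) & f'(bv) \\ f'(av) & f'(abv) \end{pmatrix}.$$
It is singular for all $v$ and $f$, because $r(A,Y) \leq 1$. Since $gh$ is invertible, we conclude that
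\begin{equation} \label{eq:minor}
f'(v)\,f'(abv)=f'(av)\,f'(bv) \hspace{.5cm} \text{ for all } v \in U \text{ and } f' \in U^*.
\end{equation}

Fix $v \neq 0$. By \eqref{eq:minor}, the product of the linear forms $f' \mapsto f'(av)$ and $f' \mapsto f'(bv)$ vanishes on the hyperplane $f'(v)=0$. One of the two factors vanishes there identically, so $av \in Kv$ or $bv \in Kv$. Thus $U$ is the union of the eigenspaces of $a$ and the eigenspaces of $b$. A vector space over an infinite field is not a finite union of proper subspaces, so $a$ or $b$ is a scalar. This holds for every $a \in A'$ and $b \in H$, which proves (i).

For (ii), suppose that $\zeta$ has order at least three. By \eqref{eq:g-h}, the sets of eigenvalues of $g$ and of $h$ are both stable under multiplication by $\zeta$. So each has at least three elements. If $v$ is a sum of three eigenvectors of $g$ with distinct eigenvalues, then $v$, $gv$, and $g^2v$ are linearly independent. Hence $\rho(A) \geq 3$. The same argument with $h$ gives $\rho(Y) \geq 3$. We now use (i).
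\begin{itemize}
\item If $A'=K$, then $\rho(A)-\rho(A') \geq 3-1=2$.
\item If $H=K^{\times}$, then $A=\End(U)$ and $\rho(A)=2n-1$. Lemma \ref{lem:rho}(a) gives $\rho(A') \leq 2n-\rho(Y) \leq 2n-3$, so again $\rho(A)-\rho(A') \geq 2$.
\end{itemize}
Both cases contradict our assumption. So $\zeta \in \Lambda$ has order two, and $n$ is even because $\zeta^n=1$.
\end{proof}

\subsection{Chains in $GL(n,K)/\Lambda$}

\begin{proof}[Proof of Theorem \ref{thm:PGL}]
The lower bounds are Propositions \ref{prop:unipotent} and \ref{prop:2n}. For the upper bounds, we may replace $K$ by its algebraic closure, keeping $\Lambda$ the same.

A chain of centralizers of length $\ell$ in $GL(U)/\Lambda$ gives $\Lambda$-pairs $(G_i,H_i)$ with
$$G_0 \supsetneq \cdots \supsetneq G_{\ell} \hspace{.5cm} \text{ and } \hspace{.5cm} H_0 \subsetneq \cdots \subsetneq H_{\ell}.$$
Let $A_0 \supseteq \cdots \supseteq A_{\ell}$ and $B_0 \subseteq \cdots \subseteq B_{\ell}$ be their algebras. For $1 \leq i \leq \ell$, put
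$$d_i:=\big(\rho(A_{i-1})-\rho(A_i)\big)+\big(\rho(B_i)-\rho(B_{i-1})\big).$$
The sum of the $d_i$ telescopes, so Lemma \ref{lem:rho}(b) gives
\begin{equation} \label{eq:budget}
d_1+\cdots+d_{\ell} \leq 4n-4.
\end{equation}
Each index $i$ falls under one of the following cases.
\begin{enumerate}[label=(\alph*)]
\item We have $A_{i-1} \neq A_i$ and $B_{i-1} \neq B_i$. Then $d_i \geq 2$ by Lemma \ref{lem:rho}(d).
\item We have $B_{i-1}=B_i$. Then $d_i \geq 1$ by Proposition \ref{prop:step}. If $d_i=1$, then $(n,\Lambda)$ is even, and either $H_{i-1}=K^{\times}$ or $A_{i-1} \neq A_i=K$. The first alternative forces $i=1$, and the second holds for at most one index. So at most two indices in this case have $d_i=1$.
\item We have $A_{i-1}=A_i$. Apply Proposition \ref{prop:step} to the $\Lambda$-pairs $(H_i,G_i)$ and $(H_{i-1},G_{i-1})$. Again $d_i \geq 1$. If $d_i=1$, then $(n,\Lambda)$ is even, and either $G_i=K^{\times}$ or $B_i \neq B_{i-1}=K$. This also happens for at most two indices.
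\end{enumerate}
If $(n,\Lambda)$ is not even, then every $d_i$ is at least two, and \eqref{eq:budget} gives $\ell \leq 2n-2$. If it is even, then $d_1+\cdots+d_{\ell} \geq 2\ell-4$, and \eqref{eq:budget} gives $\ell \leq 2n$.
\end{proof}

\begin{remark} \label{rmk:typeA}
Multiplying the entries of a ladder by scalars does not change their commutators. When $K$ is algebraically closed, every ladder in $GL(n,K)/\Lambda$ can therefore be rescaled to have determinant one. So the values in Theorem \ref{thm:PGL} are also those of $SL(n,K)/\Lambda$, for any group $\Lambda$ of $n$-th roots of unity. This covers all simple algebraic groups of type $A$.
\end{remark}

\section{Chains in the other types} \label{sec:other}

\subsection{Simple Lie algebras}

Let $\mf{g}$ be a complex simple Lie algebra with Killing form $\kappa$. Let $(e,h_0,e^-)$ be an $\mf{sl}_2$-triple for the highest root, and let $\mathcal{O}$ be the adjoint orbit of $e$. The eigenspaces of $\operatorname{ad} h_0$ give the usual grading
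$$\mf{g}=\mf{g}_{-2} \oplus \mf{g}_{-1} \oplus \mf{g}_0 \oplus \mf{g}_1 \oplus \mf{g}_2, \hspace{.5cm} \mf{g}_2=\C e.$$
The centralizer of $e$ has dimension $\dim \mf{g}_0+\dim \mf{g}_1$ (see \cite{CM}). Wang \cite{Wang} proved that $\dim \mathcal{O}=2h^{\vee}-2$. Together, these facts give
\begin{equation} \label{eq:min-orbit}
\dim \mf{g}_1+2=\dim \mathcal{O}=2h^{\vee}-2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Lie}]
The bracket $\mf{g}_1 \times \mf{g}_1 \rightarrow \C e$ is nondegenerate. Indeed, we have $\kappa(e^-,[x,y])=\kappa([e^-,x],y)$, and $\operatorname{ad} e^-$ maps $\mf{g}_1$ bijectively onto $\mf{g}_{-1}$. Choose bases $x_1,\ldots,x_k$ and $y_1,\ldots,y_k$ of $\mf{g}_1$ with $[x_i,y_j]=\delta_{ij}e$. Since $e$ commutes with $\mf{g}_1$, the sequence
$$(e,h_0),\ (x_1,y_1),\ \ldots,\ (x_k,y_k),\ (h_0,e)$$
is a ladder. By \eqref{eq:min-orbit}, its length is $2h^{\vee}-2$.

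Conversely, let $(a_1,b_1),\ldots,(a_{\ell},b_{\ell})$ be any ladder in $\mf{g}$. The span of $\mathcal{O}$ is a nonzero ideal, so it is all of $\mf{g}$. Hence none of the functions $\kappa(\cdot,[a_i,b_i])$ vanishes identically on $\mathcal{O}$. As $\mathcal{O}$ is irreducible, there is a point $\xi \in \mathcal{O}$ at which all of them are nonzero. The $\ell \times \ell$ matrix with entries $\kappa(\xi,[a_i,b_j])$ is then triangular with nonzero diagonal, so it has rank $\ell$. On the other hand, the radical of the form $(x,y) \mapsto \kappa(\xi,[x,y])$ is the centralizer of $\xi$, so this form has rank $\dim \mathcal{O}$. Therefore $\ell \leq 2h^{\vee}-2$.
\end{proof}

\subsection{Simple algebraic groups}

The faithful representations of the spin groups have exponentially large degree, so Theorem \ref{thm:GL} alone gives a poor bound for them. We deal with central commutators separately.

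\begin{lemma} \label{lem:doubling}
Let $(a_1,b_1),\ldots,(a_{\ell},b_{\ell})$ be a ladder in $GL(N,K)$ such that each $a_ib_ia_i^{-1}b_i^{-1}$ is a scalar. Then $2^{\ell} \leq N^2$.
\end{lemma}

\begin{proof}
Let $R_i$ be the unital algebra generated by $a_1,\ldots,a_i$. Conjugation by $b_i$ acts trivially on $R_{i-1}$ and acts on $R_{i-1}a_i$ by a scalar other than $1$. These two subspaces of $R_i$ thus intersect trivially, and they have the same dimension. Hence $\dim R_i \geq 2\dim R_{i-1}$.
\end{proof}

\begin{cor} \label{cor:linear}
Let $\mathbf{G}$ be a simple algebraic group of rank $k$ over an algebraically closed field $K$, of any isogeny type. Then $\cdim \mathbf{G} \geq 2k-2$. If $\mathbf{G}$ is of classical type, then $\cdim \mathbf{G} \leq 10k+2$. If it is of exceptional type, then $\cdim \mathbf{G} \leq 494$.
\end{cor}

\begin{proof}
We regard $\mathbf{G}$ as an abstract group. If $k \geq 2$, it has a subgroup of type $A_{k-1}$, which is a quotient of $SL(k,K)$ by scalars. The lower bound then follows from Proposition \ref{prop:unipotent}. Every exceptional group has a faithful representation of degree at most $248$, so Theorem \ref{thm:GL} applies. Type $A$ is covered by Remark \ref{rmk:typeA}.

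In types $B$, $C$, and $D$, the center $Z$ of $\mathbf{G}$ has order at most four, and $\mathbf{G}/Z$ embeds in $PGL(N,K)$ for some $N \leq 2k+1$. Moreover, each $z \in Z \setminus \{1\}$ acts by a nontrivial scalar on some representation of $\mathbf{G}$ of degree at most $2^k$: one of the natural, spin, or half-spin representations.

Sort the pairs of a ladder in $\mathbf{G}$ by their commutators. The pairs with noncentral commutator map to a ladder in $\mathbf{G}/Z$, so there are at most $4k+2$ of them by Theorem \ref{thm:PGL}. For each $z \in Z \setminus \{1\}$, at most $2k$ pairs have commutator $z$, by Lemma \ref{lem:doubling}. The total is at most $(4k+2)+3 \cdot 2k=10k+2$.
\end{proof}

\section{Conclusion: The lengths of the longest chains}

Over $\C$, Theorems \ref{thm:GL}--\ref{thm:Lie} and Remark \ref{rmk:typeA} give the following exact values, where $n \geq 2$ and $\Lambda$ is a group of $n$-th roots of unity.

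\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c}
$R$ & $\cdim R$ \\ \hline
$M(n,\C)$, $GL(n,\C)$, $SL(n,\C)$, $O(n,\C)$ & $2n-2$ \\
$Sp(n,\C)$, $n$ even & $2n-2$ \\
$SL(n,\C)/\Lambda$, $|\Lambda|$ odd & $2n-2$ \\
$SL(n,\C)/\Lambda$, $|\Lambda|$ even & $2n$ \\
a simple Lie algebra & $2h^{\vee}-2$
\end{tabular}
\end{center}

In particular, the Lie algebras of types $G_2$, $F_4$, $E_6$, $E_7$, and $E_8$ have centralizer dimensions $6$, $16$, $22$, $34$, and $58$. We have not determined the exact values for all simple algebraic groups. For the spin groups and the exceptional groups, for example, we do not expect the constants in Corollary \ref{cor:linear} to be sharp.

\begin{thebibliography}{99}

\bibitem{Bryant} R.~M.~Bryant, Groups with the minimal condition on centralizers, \textit{J. Algebra} \textbf{60} (1979), 371--383.

\bibitem{BV} A.~A.~Buturlakin and A.~V.~Vasil'ev, Locally finite groups with bounded centralizer chains, \textit{Algebra and Logic} \textbf{52} (2013), 367--370.

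\bibitem{CM} D.~H.~Collingwood and W.~M.~McGovern, \textit{Nilpotent Orbits in Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.

\bibitem{DKR} A.~J.~Duncan, I.~V.~Kazachkov, and V.~N.~Remeslennikov, Centraliser dimension and universal classes of groups, \textit{Siberian Electronic Mathematical Reports} \textbf{3} (2006), 197--215.

\bibitem{Gaetz} M.~Gaetz, Dual pairs in $PGL(n,\C)$, arXiv preprint, 2024.

\bibitem{Howe} R.~Howe, Remarks on classical invariant theory, \textit{Trans. Amer. Math. Soc.} \textbf{313} (1989), 539--570.

\bibitem{Khukhro} E.~I.~Khukhro, On solubility of groups with bounded centralizer chains, \textit{Glasgow Math. J.} \textbf{51} (2009), 49--54.

\bibitem{MS} A.~Myasnikov and P.~Shumyatsky, Discriminating groups and c-dimension, \textit{J. Group Theory} \textbf{7} (2004), 135--142.

\bibitem{Schmidt} M.~Schmidt, Classification and partial ordering of reductive Howe dual pairs of classical Lie groups, \textit{J. Geom. Phys.} \textbf{29} (1999), 283--318.

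\bibitem{Wang} W.~Wang, Dimension of a minimal nilpotent orbit, \textit{Proc. Amer. Math. Soc.} \textbf{127} (1999), 935--936.

\end{thebibliography}

\section*{Index of Notation}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l p{4.9in}}
$Z_R(S)$ & the centralizer of $S$ in $R$; Section \ref{sec:intro}. \\
$\cdim R$ & the centralizer dimension of $R$; Section \ref{sec:intro}. \\
$\Lambda$ & a group of scalar matrices; Section \ref{sec:intro}. \\
$\theta_{v,f}$ & the map $x \mapsto (xv, f \circ x)$; Subsection \ref{subsec:rho}. \\
$\rho(X)$ & the generic dimension of $\theta_{v,f}(X)$; Subsection \ref{subsec:rho}. \\
$r(X,Y)$ & the generic rank of $f([x,y]v)$ on $X \times Y$; Subsection \ref{subsec:rho}. \\
$(G,H)$ & the preimages of a dual pair in $GL(U)/\Lambda$; Subsection \ref{subsec:pairing}. \\
$A$, $B$ & the centralizers of $H$ and $G$ in $\End(U)$; Eq.~\eqref{eq:A-B}. \\
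$\mu$ & the scalar defined by $gh=\mu(g,h)hg$; Subsection \ref{subsec:pairing}.
\end{tabular}
\end{center}

\end{document}
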